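\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal M}
\newcommand{\Nt}{\mathbb N_\theta}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\begin{center}
{\bf Potentials with asymptotically multiple spectrum for the\\
Sturm--Liouville operator with regular boundary conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Abstract. We study the operator $u''-q(x)u$ on $(0,\pi)$ with regular but not strongly regular boundary conditions of types III and IV. We parametrize the set of summable potentials with an asymptotically multiple spectrum and find its closure in every space $W_p^m$, $m\ge0$, $1\le p<\infty$, complex or real. The approximating potentials can be taken meromorphic in the whole plane. Real potentials with such a spectrum are either dense in real $L_p$ or do not exist, according to whether one number determined by the boundary conditions is real. A small change of the potential on a quarter of the interval always suffices to make the spectrum asymptotically multiple, and no set of smaller measure has this property.
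\end{quote}

The subject of this paper is the multiplicity of the large eigenvalues of the equation
$$
u''-q(x)u+\lambda u=0,\qquad 0<x<\pi, \eqno(1)
$$
under the boundary conditions
$$
a_{i1}u'(0)+a_{i2}u'(\pi)+a_{i3}u(0)+a_{i4}u(\pi)=0,\qquad i=1,2. \eqno(2)
$$
Both the coefficients $a_{ij}$ and the potential $q\in L_1(0,\pi)$ may be complex. Put $A_{ij}=a_{1i}a_{2j}-a_{1j}a_{2i}$. We take (2) to be regular but not strongly regular [1], that is,
$$
A_{12}=0,\qquad A_{14}+A_{23}=(-1)^{\theta+1}(A_{13}+A_{24})\ne0, \eqno(3)
$$
with $\theta=0$ or $\theta=1$.

Let $c(x,\mu)$, $s(x,\mu)$ solve (1) with $\lambda=\mu^2$ and satisfy $c=s'=1$, $c'=s=0$ at $x=0$. The eigenvalues, with their algebraic multiplicities, are the roots $\lambda$ of the equation $D(\mu)=(-1)^\theta$, where
$$
D(\mu)=\alpha c(\pi,\mu)+(1-\alpha)s'(\pi,\mu)+\gamma s(\pi,\mu), \eqno(4)
$$
$\alpha=A_{14}/(A_{14}+A_{23})$ and $\gamma=-A_{34}/(A_{14}+A_{23})$. In terms of $\beta=2\alpha-1$, the four types of conditions distinguished in [2], [3] are

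I) $\beta=0$, $\gamma=0$;\quad II) $\beta=0$, $\gamma\ne0$;

III) $\beta\ne0$, $\gamma=0$;\quad IV) $\beta\ne0$, $\gamma\ne0$.

\noindent A spectrum with only finitely many simple eigenvalues is called asymptotically multiple, and one with only finitely many multiple eigenvalues is called asymptotically simple. We write $\M$ for the set of $q\in L_1(0,\pi)$ that give an asymptotically multiple spectrum.

Type I consists of the periodic and antiperiodic conditions. Here $\M$ contains the finite-gap potentials. They are dense in real $L_2$ by Marchenko and Ostrovskii [4] and in complex $L_2$ by Tkachenko [5]; for weighted Sobolev spaces see [6], [7]. For type II the spectrum is always asymptotically simple [8].

For types III and IV, Makin [8] showed that the root functions form a Riesz basis exactly when $q\in\M$. Several explicit conditions that exclude $q$ from $\M$ were found by Makin [9] and by Nur and Veliev [10], [11]. In the positive direction, the main theorem of [3] says that $\M\cap L_2$ is dense in complex $L_2(0,\pi)$; see also the survey [12]. That theorem does not say whether the approximating potentials can be real or smooth, or whether the approximation holds in stronger norms. The problem of describing $\M$ is also posed in [3].

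We answer these questions. Theorem 2 maps $\M$ onto an explicit linear space by a homeomorphism of $L_p$ close to the identity. Theorem 3 finds all sets on which it is enough to change the potential. Theorem 4, the main result, determines the closure of $\M$ in every complex or real space $W_p^m$, $1\le p<\infty$, and shows that the approximating potentials can be taken meromorphic in $\mathbb C$. In particular, the real potentials in $\M$ are dense in real $L_p$ if $\gamma^2/\beta$ is real, and there are none otherwise.

The idea of treating spectral quantities as perturbed Fourier coefficients and solving for the high modes comes from the periodic theory of Mityagin (see [6]) and P\"oschel [7]. The Riccati expansion used below is that of Marchenko [13]. It was applied to the present problem in [3, Lemma 6], where endpoint relations of the same kind as our conditions $C_m$ serve to refine the eigenvalue asymptotics.

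From now on $\beta\ne0$. Function spaces are taken over $(0,\pi)$ unless another interval is indicated, $\|\cdot\|_p$ is the $L_p$ norm, and a dot denotes $d/d\mu$. All $O$-estimates are uniform on bounded sets of potentials in the space under consideration, while $o$-estimates refer to a fixed potential. By a {\it phase} we mean an odd function, holomorphic for large $|\mu|$, of the form $\pi\mu+O(1/\mu)$. We put $\Nt=\{k\ge1:\ k\equiv\theta\pmod2\}$ and
$$
\begin{gathered}
a_k(g)=\int_0^\pi g(t)\cos2kt\,dt,\qquad b_k(g)=\int_0^\pi g(t)\sin2kt\,dt,\\
a_k^*(g)=\int_0^\pi(1-2t/\pi)g(t)\cos2kt\,dt.
\end{gathered}\eqno(5)
$$

For $q\in L_1$ one has the classical estimates [13]
$$
\begin{gathered}
c(\pi,\mu),\ s'(\pi,\mu),\ D(\mu)=\cos\pi\mu+O(|\mu|^{-1}e^{\pi|\im\mu|}),\\
\mu s(\pi,\mu)=\sin\pi\mu+O(|\mu|^{-1}e^{\pi|\im\mu|}).
\end{gathered}\eqno(6)
$$
Let $\|q\|_1<R$ and let $k\ge k_0(R)$ be an integer of either parity. By Rouch\'e's theorem the disk $|\mu-k|<1/2$ contains exactly two zeros of $D-(-1)^k$ and none of $D+(-1)^k$. It also contains exactly one zero $\nu_k$ of $\dot D$ and one zero $\zeta_k$ of $s(\pi,\cdot)$, and $\nu_k,\zeta_k=k+O(1/k)$. Up to sign, this accounts for all but finitely many zeros of these functions. Set
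$$
d_k=(-1)^kD(\nu_k)-1,\qquad \kappa_k=\ln\bigl((-1)^kc(\pi,\zeta_k)\bigr). \eqno(7)
$$
Both numbers are $O(1/k)$. For $k\in\Nt$ the two eigenvalues near $k^2$ coincide if and only if $d_k=0$. Thus $q\in\M$ if and only if $d_k=0$ for all large $k\in\Nt$.

Let $f(z)=\alpha e^z+(1-\alpha)e^{-z}$. Since $cs'-c's=1$, we have $(-1)^kD(\zeta_k)=f(\kappa_k)$. Write
$$
1-D(\mu)/D(\nu_k)=\tfrac12\pi^2(\mu-\nu_k)^2\Theta_k(\mu).
$$
Then $\Theta_k(\zeta_k)=1+O(1/k)$, and the number $\psi_k=2\arcsin\bigl(\frac\pi2(\nu_k-\zeta_k)\sqrt{\Theta_k(\zeta_k)}\bigr)$ satisfies
$$
(1+d_k)\cos\psi_k=f(\kappa_k),\qquad \psi_k=\pi(\nu_k-\zeta_k)(1+O(1/k)). \eqno(8)
$$
All these quantities are holomorphic in $q$ on the ball $\|q\|_1<R$. If $q$ is real, then $\zeta_k$ and $\kappa_k$ are real. If $\alpha$ and $\gamma$ are real too, then so is $d_k$.

Since $f(0)=1$ and $f'(0)=\beta\ne0$, there is a unique odd function $\xi(z)=z+O(z^3)$, holomorphic near $0$, such that
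$$
f\Bigl(-\frac{\xi(z)^2}{2\beta}\Bigr)=\cos z. \eqno(9)
$$

We now introduce the endpoint conditions. For an integer $m\ge0$ and $q\in W_1^m$ put
$$
\begin{gathered}
\sigma_1=q,\qquad \sigma_{j+1}=-\sigma_j'-\sum_{l=1}^{j-1}\sigma_l\sigma_{j-l}\quad(1\le j\le m),\\
\tau(x,\mu)=i\mu+\sum_{j=1}^m\frac{\sigma_j(x)}{(2i\mu)^j}.
\end{gathered}\eqno(10)
$$
By induction, $\sigma_{j+1}-(-1)^jq^{(j)}$ is a polynomial in the derivatives of $q$ of order at most $j-2$. Let $v(x,\mu)$ and $w(x,\mu)$ be the even and the odd part of $\tau$ with respect to $\mu$. Define
$$
\begin{gathered}
\kappa(\mu)=\frac12\ln\frac{w(0,\mu)}{w(\pi,\mu)},\qquad \rho(\mu)=\frac{f(\kappa(\mu))}{\cos\psi(\mu)},\\
\psi(\mu)=\arctan\Bigl(i\,\frac{\gamma-\alpha v(0,\mu)+(1-\alpha)v(\pi,\mu)}{\alpha w(0,\mu)+(1-\alpha)w(\pi,\mu)}\Bigr).
\end{gathered}\eqno(11)
$$
These functions are holomorphic at infinity. The function $\kappa=O(\mu^{-2})$ is even, and $\psi=\gamma/\mu+O(\mu^{-3})$ is odd. For $2\le j\le m+1$ their coefficients of $\mu^{-j}$ do not depend on $m$ and equal
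$$
\begin{aligned}
&(2i)^{-j}\bigl(q^{(j-2)}(0)-q^{(j-2)}(\pi)\bigr)+\dots&&\text{in $\kappa$, for even $j$},\\
&(2i)^{1-j}\bigl(\alpha q^{(j-2)}(0)-(1-\alpha)q^{(j-2)}(\pi)\bigr)+\dots&&\text{in $\psi$, for odd $j$}.
\end{aligned}\eqno(12)
$$
The dots stand for polynomials in the endpoint values of lower derivatives.

We say that $q$ satisfies {\it condition $C_m$} if
$$
\kappa(\mu)+\frac{\xi(\psi(\mu))^2}{2\beta}=O(\mu^{-m-2}).
$$
By (9) this is equivalent to $\rho=1+O(\mu^{-m-2})$. For a number $\omega$ with $\omega^2=\pm\beta$, we say that a real $q$ satisfies {\it condition $R_m(\omega)$} if
$$
\im\frac{\xi(\psi(\mu))}{\omega}=O(\mu^{-m-2}),\qquad\mu\to+\infty.
$$
Each condition is a finite system of polynomial equations for $q^{(l)}(0)$, $q^{(l)}(\pi)$, $l<m$. Condition $C_0$ always holds, while $C_1$ and $C_2$ both read
$$
q(0)-q(\pi)=2\gamma^2/\beta. \eqno(13)
$$
For absolutely continuous $q\in\M$ the necessity of (13) is known [9]; see also [11]. Conditions $R_0(\omega)$ and $R_1(\omega)$ say that $\gamma/\omega$ is real. Such an $\omega$ exists if and only if $\gamma^2/\beta$ is real. If $\gamma=0$, then $R_2(\omega)$ says that $(\alpha q'(0)-(1-\alpha)q'(\pi))/\omega$ is real.

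Finally, define $X(\mu)$ and $Y(\mu)$ by
$$
X(\mu)\pm iY(\mu)=(\mp2i\mu)^{-m}\int_0^\pi\sigma_{m+1}(t)e^{\pm i\mu(\pi-2t)}dt. \eqno(14)
$$
In a horizontal strip these functions and their derivatives are $O(\mu^{-m})$. By the Riemann--Lebesgue lemma they are also $o(\mu^{-m})$. If $m$ is divisible by $4$, then $\sigma_{m+1}-q^{(m)}\in W_1^1$, and one integration by parts gives
$$
\begin{aligned}
(-1)^k(2k)^mX(k)&=a_k(q^{(m)})+O(1/k),\\
(-1)^k(2k)^mY(k)&=-b_k(q^{(m)})+O(1/k),\\
(-1)^k(2k)^m\dot Y(k)&=\pi a_k^*(q^{(m)})+O(1/k).
\end{aligned}\eqno(15)
$$

\medskip
{\bf Lemma 1.} {\it For $q\in W_1^m$ there is a phase $\phi$ such that, for $|\im\mu|\le1$ and $\mu\to\infty$,
$$
D(\mu)=\rho\cos(\phi-\psi)+\frac{\beta Y(\mu)}{2\mu}+O(\mu^{-m-2}), \eqno(16)
$$
$$
-iw(0,\mu)s(\pi,\mu)=e^\kappa\sin\phi+\frac{X(\mu)}{2\mu}+O(\mu^{-m-2}). \eqno(17)
$$
It depends continuously on $q$, and it is real when $q$ and $\mu$ are real.}

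Proof. Put $\tau_\pm=v\pm w=\tau(x,\pm\mu)$ and $r_\pm=q-\mu^2-\tau_\pm'-\tau_\pm^2$. By (10), $r_\pm$ is a polynomial in $1/\mu$ with coefficients in $L_1$, and
$$
r_\pm=(\pm2i\mu)^{-m}\sigma_{m+1}+O(\mu^{-m-1})\quad\text{in }L_1.
$$
The substitution $(u,u')^t=Vz$ turns (1) into the system $z'=Bz$, where
$$
V=\begin{pmatrix}1&1\\ \tau_+&\tau_-\end{pmatrix},\qquad
B=\begin{pmatrix}\tau_+&0\\0&\tau_-\end{pmatrix}
+\frac1{2w}\begin{pmatrix}r_+&r_-\\-r_+&-r_-\end{pmatrix}.
$$
The diagonal part of this system has the solutions
$$
y_\pm(x)=\exp\int_0^x\Bigl(\tau_\pm\pm\frac{r_\pm}{2w}\Bigr)dt=e^{\pm i\mu x}(1+O(1/\mu)).
$$
Since $r_+-r_-=-2w'-4vw$, we have $y_+(\pi)y_-(\pi)=e^{2\kappa}$. More precisely,
$$
y_\pm(\pi)=e^{\kappa\pm i\phi},\qquad
\phi(\mu)=-i\int_0^\pi\Bigl(w+\frac{r_++r_-}{4w}\Bigr)dx.
$$
This formula shows that $\phi$ is a phase with the stated continuity and reality properties.

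Let $Z$ be the matrix that takes $z(0)$ to $z(\pi)$. We compute it by successive approximations, starting from the diagonal part. The off-diagonal entries of $B$ are $O(\mu^{-m-1})$ in $L_1$. Hence the terms of second and higher order contribute $O(\mu^{-2m-2})$. The first-order term of $Z_{12}$ is
$$
\int_0^\pi\frac{y_+(\pi)}{y_+(t)}\,\frac{r_-(t)}{2w(t)}\,y_-(t)\,dt,
$$
and that of $Z_{21}$ is obtained by replacing $\mu$ with $-\mu$. Therefore, up to $O(\mu^{-m-2})$,
$$
Z_{11}=e^{\kappa+i\phi},\quad Z_{22}=e^{\kappa-i\phi},\quad
Z_{12}=\frac{X+iY}{2i\mu},\quad Z_{21}=-\frac{X-iY}{2i\mu}.
$$

The matrix $V(\pi)ZV(0)^{-1}$ has rows $(c,s)$ and $(c',s')$, taken at $x=\pi$. In particular,
$$
2w(0,\mu)s(\pi,\mu)=Z_{11}-Z_{22}+Z_{21}-Z_{12},
$$
which gives (17). Also $D=\operatorname{tr}(PZ)$, where
$$
P=V(0)^{-1}\begin{pmatrix}\alpha&0\\ \gamma&1-\alpha\end{pmatrix}V(\pi).
$$
Multiplying out and using (11), we find
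$$
P_{11}=\tfrac12\rho e^{-\kappa-i\psi},\qquad P_{22}=\tfrac12\rho e^{-\kappa+i\psi},\qquad
P_{12},P_{21}=\tfrac12\beta+O(1/\mu).
$$
This gives (16). $\square$

\medskip
{\bf Lemma 2.} {\it Let $q\in W_1^m$.

{\rm(a)} If $\rho=1+h\mu^{-j}+O(\mu^{-j-1})$ with $1\le j\le m+1$, then $d_k=hk^{-j}+o(k^{-j})$. In particular, if $C_m$ fails, then $d_k\ne0$ for all large $k$.

{\rm(b)} If $C_m$ holds, then}
$$
d_k=\frac{(-1)^k}{2k}\,\beta Y(k)+O(k^{-m-2}), \eqno(18)
$$
$$
\pi k-\phi(\zeta_k)=\frac{(-1)^k}{2k}X(k)+O(k^{-m-2}), \eqno(19)
$$
$$
\psi_k-\psi(\zeta_k)=\frac{(-1)^k}{2k}\Bigl(X(k)+\frac\beta\pi\dot Y(k)\Bigr)+O(k^{-m-2}). \eqno(20)
$$

Proof. Near $\mu=k$ we use the coordinate
$$
\eta=\phi(\mu)-\psi(\mu)-\pi k=\pi(\mu-k)+O(1/k),\qquad|\eta|\le1.
$$
Write $(-1)^kD=\cos\eta+H(\eta)$, and suppose that $|H|\le\delta$ on this disk, with $\delta$ small. The point $\eta_*=\eta(\nu_k)$ solves $\sin\eta_*=H'(\eta_*)$. By Cauchy's estimates,
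$$
\eta_*=H'(0)+O(\delta^2),\qquad d_k=H(0)+O(\delta^2). \eqno(21)
$$
In case (a), formula (16) gives $\delta=O(k^{-j})$ and $H(0)=hk^{-j}+o(k^{-j})$, which proves the claim.

In case (b) it gives $\delta=O(k^{-m-1})$ and
$$
H(0)=\frac{(-1)^k\beta Y(k)}{2k}+O(k^{-m-2}),\qquad
H'(0)=\frac{(-1)^k\beta\dot Y(k)}{2\pi k}+O(k^{-m-2}).
$$
Thus (18) follows from (21). Formula (19) follows from (17) at $\mu=\zeta_k$.

Put $\eta_0=\eta(\zeta_k)=O(1/k)$. The function $\cos\eta+H(\eta)-(1+d_k)\cos(\eta-\eta_*)$ is $O(\delta)$ and vanishes at $\eta_*$ together with its derivative. Hence it is $O(\delta)(\eta-\eta_*)^2$. Taking $\eta=\eta_0$ we get
$$
\cos\psi_k-\cos(\eta_*-\eta_0)=O(\delta)(\eta_*-\eta_0)^2.
$$
By (8), $\psi_k=(\eta_*-\eta_0)(1+O(1/k))$. Factoring the difference of cosines, we obtain
$$
\psi_k=(\eta_*-\eta_0)(1+O(\delta))=\eta_*-\eta_0+O(k^{-m-2}).
$$
Now (20) follows from (19) and (21). $\square$

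\medskip
The first consequence is a necessary condition that requires no smoothness.

\medskip
{\bf Theorem 1.} {\it For every $q\in L_1$,
$$
2k^2d_k=\gamma^2-\beta k\,b_k(q)+o(1). \eqno(22)
$$
In particular, if $q\in\M$, then $k\,b_k(q)\to\gamma^2/\beta$ as $k\to\infty$ in $\Nt$.}

Proof. By (15) and (18) with $m=0$, the holomorphic functionals
$$
g_k(q)=k\,b_k(q)+2k^2d_k(q)/\beta \eqno(23)
$$
are bounded on each ball of $L_1$, uniformly in large $k$. By Cauchy's estimate they are also uniformly Lipschitz on each ball. So it is enough to prove that $g_k(q)\to\gamma^2/\beta$ for $q\in C_0^\infty(0,\pi)$. For such $q$ and $m=1$ we have $\kappa=0$ and $\tan\psi=\gamma/\mu$, whence $\rho=1+\gamma^2/(2\mu^2)+O(\mu^{-4})$. Lemma 2(a) gives $2k^2d_k\to\gamma^2$, while $k\,b_k(q)\to0$. $\square$

\medskip
We turn to the description of $\M$. For $0<t<\pi/4$ put
$$
(Tq)(t)=q(t)-q(\pi-t)+(-1)^\theta\bigl(q(\pi/2+t)-q(\pi/2-t)\bigr).
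$$
The symmetries of the sine give
$$
b_k(q)=\int_0^{\pi/4}(Tq)(t)\sin2kt\,dt,\qquad k\in\Nt. \eqno(24)
$$
The functions $\sin2kt$, $k\in\Nt$, are orthogonal on $(0,\pi/4)$ and have squared norm $\pi/8$. Their linear span $\mathcal P$ is dense in $L_p(0,\pi/4)$ for $p<\infty$, and a summable function orthogonal to all of them is zero.

Call a measurable set $E\subset(0,\pi)$ {\it admissible} if, for almost every $t\in(0,\pi/4)$, it contains at least one of the four points
$$
t,\qquad \pi/2-t,\qquad \pi/2+t,\qquad \pi-t. \eqno(25)
$$
Each of the four quarters of $(0,\pi)$ is admissible, and every admissible set has measure at least $\pi/4$.

\medskip
{\bf Theorem 2.} {\it Let $1\le p<\infty$, let $\varepsilon>0$, and let $E$ be admissible. There is a bi-Lipschitz homeomorphism $\Phi$ of $L_p$ onto itself such that, for every $q\in L_p$,

{\rm1)} $\|\Phi(q)-q\|_p<\varepsilon$ and $\Phi(q)=q$ outside $E$;

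{\rm2)} $b_k(\Phi(q))=-2k\,d_k(q)/\beta$ for all sufficiently large $k\in\Nt$.

\noindent Consequently,
$$
\M\cap L_p=\Phi^{-1}\bigl(\{g\in L_p:\ Tg\in\mathcal P\}\bigr).
$$
If $\alpha$ and $\gamma$ are real, then $\Phi$ and $\Phi^{-1}$ take real functions to real functions.}

Proof. Choose integers $k_1<k_2<\dots$ so that, for $k\ge k_R$, the functional (23) is holomorphic and satisfies $|g_k|\le\ln k$ on the ball $\|q\|_1<R+2$. For $k_R\le k<k_{R+1}$ let $\hat g_k$ be the composition of $g_k$ with the radial retraction of $L_1$ onto the ball $\|q\|_1\le R$. This retraction has Lipschitz constant at most $2$. So Cauchy's estimate gives, on the whole of $L_1$,
$$
|\hat g_k(q)|\le\ln k,\qquad|\hat g_k(q)-\hat g_k(\tilde q)|\le2\ln k\,\|q-\tilde q\|_1.
$$
For a fixed $q$ we have $\hat g_k(q)=g_k(q)$ when $k$ is large.

For almost every $t$ select the first of the points (25) that lies in $E$. The selected points form a measurable set $E_0\subset E$. Put
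$$
\Psi(q)(x)=\frac8\pi\,{\bf1}_{E_0}(x)\sum_{k\in\Nt,\ k>N}\frac{\hat g_k(q)}k\sin2kx,\qquad\Phi(q)=q-\Psi(q).
$$
The sequence $k^{-1}\ln k$ lies in $\ell_r$ for every $r>1$. We apply the Hausdorff--Young inequality if $p\ge2$ and the $L_2$ bound if $p<2$. For $N$ large enough this gives
$$
\|\Psi(q)\|_p<\varepsilon,\qquad\|\Psi(q)-\Psi(\tilde q)\|_p\le\tfrac12\|q-\tilde q\|_p
$$
for all $q,\tilde q\in L_p$. By the contraction principle $\Phi$ is a bi-Lipschitz homeomorphism, and $\Phi^{-1}(g)$ is the limit of the iterations $q_{n+1}=g+\Psi(q_n)$, $q_0=g$. This proves 1) and the assertion about real functions.

For $k,l\in\Nt$ the product $\sin2kx\sin2lx$ takes the same value at all four points (25). Its integral over $E_0$ is therefore $\pi\delta_{kl}/8$. Hence $b_k(\Psi(q))=\hat g_k(q)/k$ for $k\in\Nt$, $k>N$, and 2) follows from (23). The formula for $\M\cap L_p$ follows from 2) and (24). $\square$

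\medskip
For example, let $p=1$ and $E=(0,\pi/4)$. Then $q\mapsto\bigl(q|_{(\pi/4,\pi)},\,T\Phi(q)\bigr)$ is a bijection of $\M$ onto $L_1(\pi/4,\pi)\times\mathcal P$. Thus the free parameters of a potential in $\M$ are its values on three quarters of the interval and one sine polynomial. The rest of it is recovered by a geometrically convergent iteration.

\medskip
{\bf Theorem 3.} {\it Let $1\le p<\infty$. For a measurable set $E\subset(0,\pi)$ the following are equivalent:

{\rm(a)} $E$ is admissible;

{\rm(b)} for all $q\in L_p$ and $\varepsilon>0$ there is $\tilde q\in\M$ with $\tilde q=q$ outside $E$ and $\|\tilde q-q\|_p<\varepsilon$;

{\rm(c)} for every $q\in L_p$ there is $\tilde q\in\M$ with $\tilde q=q$ outside $E$.}

Proof. Assume (a), and take $\Phi$ and $E_0$ from Theorem 2 and its proof, with $\varepsilon/2$ in place of $\varepsilon$. The operator $T$ maps $L_p(E_0)$ isometrically onto $L_p(0,\pi/4)$. Hence there is $h\in L_p(E_0)$ with $\|h\|_p<\varepsilon/2$ and $T(q+h)\in\mathcal P$. The function $\tilde q=\Phi^{-1}(q+h)$ satisfies (b). Clearly (b) implies (c).

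If (a) fails, there is a set $E_1\subset(0,\pi/4)$ of positive measure such that none of the points (25) lies in $E$ when $t\in E_1$. Take $q\in L_p\setminus L_{p+1}$ vanishing outside $E_1$. If $\tilde q=q$ outside $E$, then $T\tilde q=q$ on $E_1$. On the other hand, $\tilde q\in\M$ implies $b_k(\tilde q)=O(1/k)$ on $\Nt$ by Theorem 1. Then $T\tilde q\in L_{p+1}(0,\pi/4)$ by (24) and the Hausdorff--Young inequality. So (c) fails. $\square$

\medskip
The restriction $p<\infty$ cannot be removed, even for $E=(0,\pi)$. Indeed, for $q\in\M$, Theorem 1 and (24) give
$$
\frac1\delta\int_0^\delta Tq\,dt=\frac8\pi\sum_{k\in\Nt}k\,b_k(q)\frac{\sin^2k\delta}{k^2\delta}\longrightarrow\frac{2\gamma^2}\beta\qquad(\delta\to+0),
$$
because the nonnegative weights $\sin^2k\delta/(k^2\delta)$ tend to zero and their sum tends to $\pi/4$. Hence a continuous function that violates (13) is not an $L_\infty$ limit of elements of $\M$.

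Let $\M_*$ be the set of potentials with the following two properties: they extend to meromorphic functions on $\mathbb C$ without poles on $[0,\pi]$, and $d_k=0$ for all large $k$ of both parities. Then $\M_*\subset\M$ for both values of $\theta$. The next lemma gives a spectral test for membership in $\M_*$. Its function $\chi$ is the analogue of the quasimomentum of a finite-gap potential [4]. The proof uses the Gelfand--Levitan equation for complex potentials, as do [3] and [14]; we derive the form that we need.

\medskip
{\bf Lemma 3.} {\it Let $q\in L_2$ and let $d_k=0$ for all large $k$. Then there is a phase $\chi$ such that $D=\cos\chi$ and $\psi_k=\pi k-\chi(\zeta_k)$ for large $k$. If, in addition, some phase $\chi_1$ satisfies $\chi_1(\zeta_k)=\pi k$ for all large $k$, then $q\in\M_*$.}

Proof. Outside a disk the only zeros of $1-D^2$ are the double zeros $\pm\nu_k$. Hence the even function $\dot D^2/(1-D^2)$ is holomorphic there. By (6) it tends to $\pi^2$ on the circles $|\mu|=k+1/2$. By the maximum principle it is holomorphic at infinity. Its square root $\pi+O(\mu^{-2})$ is even, so it is the derivative of a phase $\chi$.

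The equation $\dot D^2=\dot\chi^2(1-D^2)$ gives $D=\cos(\chi+{\rm const})$. By (6) the constant can be taken to be zero. Then $\chi(\nu_k)=\pi k$. The numbers $\psi_k$ and $\pi k-\chi(\zeta_k)$ have the same cosine, and both are $\pi(\nu_k-\zeta_k)(1+o(1))$. Hence they are equal for large $k$.

Now let $\chi_1$ be given, and let $\zeta(z)=z+O(1/z)$ be the inverse of $\chi_1/\pi$ near infinity. It is odd, and $\zeta_k=\zeta(k)$ for large $k$. By the argument just used, the even function $S(\mu)=\mu s(\pi,\mu)/\sin\chi_1(\mu)$ is holomorphic at infinity, with $S(\infty)=1$. Using (7)--(9), we have for large $k$
$$
u_k:=\frac{2c(\pi,\zeta_k)}{\zeta_k\dot s(\pi,\zeta_k)}=\frac{2e^{\kappa_k}}{S(\zeta_k)\dot\chi_1(\zeta_k)},\qquad
\kappa_k=-\frac{\xi\bigl(\chi_1(\zeta_k)-\chi(\zeta_k)\bigr)^2}{2\beta}.
$$
Thus $u_k=U(k)$, where $U$ is even, holomorphic at infinity, and $U(\infty)=2/\pi$.

For large $n$ consider the kernel
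$$
Q_n(x,t)=\frac1{2\pi i}\oint_{|\lambda|=(n+1/2)^2}\frac{c(\pi,\mu)}{s(\pi,\mu)}\,\frac{\sin\mu x\,\sin\mu t}{\mu^2}\,d\lambda,
$$
and put $Q_n^0(x,t)=\frac2\pi\sum_{k=1}^n\sin kx\sin kt$. The residue at $\lambda=\zeta_k^2$ is $u_k\sin\zeta_kx\sin\zeta_kt$. Fix a large $N$. For $n\ge N$ we can write
$$
Q_n(x,t)-Q_n^0(x,t)=G_n(|x-t|)-G_n(x+t),
$$
where $G_N$ is entire and
$$
G_n(y)=G_N(y)+\frac14\sum_{N<|k|\le n}W(k,y)e^{iky},\qquad W(z,y)=U(z)e^{i(\zeta(z)-z)y}-\frac2\pi.
$$
Since $W(z,y)={\rm const}\cdot y/z+O(z^{-2})$, these sums converge boundedly for $0<y<2\pi$. By the residue theorem and Jordan's lemma their limit is
$$
\sum_{|k|>N}W(k,y)e^{iky}=-\oint_{|z|=N+1/2}\frac{W(z,y)e^{izy}}{e^{2\pi iz}-1}\,dz.
$$
The right-hand side is entire in $y$. Therefore $Q_n-Q_n^0$ converges in $L_2((0,\pi)^2)$ to a kernel
$$
F(x,t)=G(|x-t|)-G(x+t)
$$
with an entire function $G$.

We denote integral operators and their kernels by the same letters. Let $I+K$ be the transformation operator [13], so that
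$$
s(x,\mu)=\frac{\sin\mu x}\mu+\int_0^xK(x,t)\frac{\sin\mu t}\mu\,dt,\qquad K(x,x)=\frac12\int_0^xq\,dt.
$$
The kernel $K$ is continuous for $0\le t\le x\le\pi$. The Green function of the Dirichlet problem is symmetric, and for $x\le t$ it equals
$$
s(x,\mu)\Bigl(c(t,\mu)-\frac{c(\pi,\mu)}{s(\pi,\mu)}s(t,\mu)\Bigr).
$$
Hence $(I+K)Q_n(I+K^t)$, where $K^t$ is the transposed operator, is the Riesz projection for the Dirichlet eigenvalues inside the contour. These projections tend strongly to $I$, because the root functions of the Dirichlet problem form a Riesz basis (see, e.g., [12, Theorem 2]). It follows that $(I+K)(I+F)(I+K^t)=I$, that is,
$$
I+F=(I+K)^{-1}(I+K^t)^{-1}. \eqno(26)
$$

The first factor is lower triangular and the second is upper triangular. So the compression of $I+F$ to $L_2(0,x)$ is the product of their compressions, and it is invertible for every $x\in(0,\pi]$. Also, the kernel of $(I+K)(I+F)-I$ vanishes for $t<x$; this is the Gelfand--Levitan equation. For the function $h_x(t)=K(x,xt)$, $0\le t\le1$, it reads
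$$
h_x(t)+x\int_0^1\bigl[G(x|t-r|)-G(x(t+r))\bigr]h_x(r)\,dr=G(x(1+t))-G(x(1-t)).
$$
The integral operator here is compact on $C[0,1]$, and both it and the right-hand side are entire in $x$. The equation is uniquely solvable for $x\in[0,\pi]$. By the analytic Fredholm theorem $h_x$ extends to a meromorphic function of $x\in\mathbb C$ without poles on $[0,\pi]$. The same is then true of $q(x)=2\frac d{dx}h_x(1)$. $\square$

\medskip
The next lemma covers two settings at once. In the {\it complex setting}, $\Sigma_m$ denotes the set of $q\in W_1^m$ satisfying $C_m$. In the {\it real setting} we fix $\omega$ with $\omega^2=\pm\beta$ and $\gamma/\omega\in\mathbb R$. All function spaces are then real, and $\Sigma_m$ is defined by $C_m$ together with $R_m(\omega)$. Note that if $\omega$ is real, then so are $\alpha$ and $\gamma$, and $R_m(\omega)$ holds for every real $q$.

\medskip
{\bf Lemma 4.} {\it Let $n\ge1$. In either setting there is a continuous map $\Lambda$ from $W_1^n$ to a finite-dimensional space of polynomials such that $u+\Lambda(u)\in\Sigma_n$ for every $u$. If $u\in\Sigma_m$ with $m\le n$, then the derivatives of $\Lambda(u)$ of order less than $m$ vanish at $0$ and $\pi$. If $u\in\Sigma_n$, then $\Lambda(u)=0$.}

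Proof. For even $j$ let $J_j$ be the coefficient of $\mu^{-j}$ in $\kappa+\xi(\psi)^2/(2\beta)$. For odd $j$ let $J_j=0$ in the complex setting. In the real setting let it be the imaginary part of the coefficient of $\mu^{-j}$ in $\xi(\psi)/\omega$. Then $J_1=0$, and $\Sigma_m$ is given by $J_2=\dots=J_{m+1}=0$.

For $2\le j\le n+1$ fix a real polynomial $e_j$ with
$$
e_j^{(l)}(0)=-e_j^{(l)}(\pi)=\delta_{l,j-2},\qquad 0\le l<n.
$$
By (12), adding $te_j$ to the potential leaves $J_2,\dots,J_{j-1}$ unchanged. If $j$ is even, it adds $2(2i)^{-j}t$ to $J_j$. If $j$ is odd and we are in the real setting, it adds $(2i)^{1-j}\im(1/\omega)\,t$ to $J_j$. Except when $J_j$ vanishes identically, the factor of $t$ is real and nonzero.

Thus we can choose $t_2,\dots,t_{n+1}$ one after another so that $u+\sum t_je_j$ satisfies $J_2=\dots=J_{n+1}=0$. We take $t_j=0$ when $J_j$ vanishes identically. In the real setting all $t_j$ are real. Indeed, for even $j$ the number $J_j$ is real once $J_l=0$ for the odd $l<j$, because $\kappa$ has real coefficients and $\omega^2/\beta=\pm1$.

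The $t_j$ depend continuously on $u$, and $t_2=\dots=t_{m+1}=0$ if $u\in\Sigma_m$. Put $\Lambda(u)=\sum t_je_j$. $\square$

\medskip
We can now prove the main theorem.

\medskip
{\bf Theorem 4.} {\it Let $\alpha\ne1/2$, let $m\ge0$ be an integer, and let $1\le p<\infty$.

{\rm1)} The sets $\M\cap W_p^m$ and $\M_*$ have the same closure in $W_p^m$. It consists of the potentials that satisfy $C_m$. Every other potential in $W_p^m$ has an asymptotically simple spectrum.

{\rm2)} The real potentials in $\M\cap W_p^m$ and the real potentials in $\M_*$ have the same closure in $W_p^m$. It consists of the real potentials that satisfy $C_m$ and at least one of the conditions $R_m(\sqrt\beta)$, $R_m(i\sqrt\beta)$. Every other real potential in $W_p^m$ has an asymptotically simple spectrum.

In particular, $\M_*$ is dense in $L_p$. If $\gamma^2/(2\alpha-1)$ is real, then the real potentials in $\M_*$ are dense in real $L_p$. If it is not real, then every real $q\in L_1$ has an asymptotically simple spectrum.}

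Proof. We start with necessity. Let $q\in W_p^m$ and let $d_k=0$ for infinitely many $k$. By Lemma 2(a), condition $C_m$ holds.

Suppose also that $q$ is real. For the large $k$ with $d_k=0$, formulas (8) and (9) give $\xi(\psi_k)^2=-2\beta\kappa_k$, where $\kappa_k$ is real. Hence, for $\omega=\sqrt\beta$ or for $\omega=i\sqrt\beta$, the number $\xi(\psi_k)/\omega$ is real for infinitely many $k$. By (20), $\psi_k=\psi(\zeta_k)+o(k^{-m-1})$, and $\zeta_k$ is real. For real $\mu$ the function $\im(\xi(\psi(\mu))/\omega)$ is a convergent power series in $1/\mu$, and we have shown that it is $o(\mu^{-m-1})$ along a sequence. So $R_m(\omega)$ holds.

The sets $\Sigma_m\cap W_p^m$ are closed in $W_p^m$. It remains to show, in each of the two settings, that every $q\in\Sigma_m\cap W_p^m$ is a limit of elements of $\M_*$, which must be real in the real setting.

We first reduce to a smooth potential. Fix an integer $n>m$ divisible by $4$. Take a polynomial $u$ whose derivatives of order less than $m$ agree with those of $q$ at $0$ and $\pi$. By Lemma 4 the polynomial $u_1=u+\Lambda(u)\in\Sigma_n$ has the same property. Therefore $q-u_1$ lies in the closure of $C_0^\infty(0,\pi)$ in $W_p^m$, and $q$ is a limit of smooth elements of $\Sigma_n$. Since $W_2^n$ is continuously embedded in $W_p^m$, it is enough to approximate a given $q_0\in C^\infty[0,\pi]\cap\Sigma_n$ in the norm of $W_2^n$. From here on (10), (11) and Lemmas 1 and 2 are used with $n$ in place of $m$.

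Let $0<\varepsilon<1$. By Lemma 4 there is $\delta>0$ such that, for $\|h\|_{W_2^n}\le\delta$, the potential
$$
q_h=q_0+h+\Lambda(q_0+h)\in\Sigma_n
$$
satisfies $\|q_h-q_0\|_{W_2^n}<\varepsilon$. The functions $q_h-h$ stay in a bounded subset of a finite-dimensional space of smooth functions. So the coefficients (5) of their $n$th derivatives are $O(1/k)$, uniformly in $h$.

For large $k$ we define two continuous functionals of $h$, with all spectral quantities computed for $q_h$. There are two cases.

Case A: the complex setting, or the real setting with real $\omega$. Put $\ell=0$ and
$$
F_k^1=(2k)^{n+1}\bigl(\pi k-\phi(\zeta_k)\bigr),\qquad F_k^2=-(2k)^{n+1}d_k/\beta.
$$

Case B: the real setting with nonreal $\omega$. Put $\ell=\im(\beta/\omega)/\im(1/\omega)$ and
$$
F_k^1=(2k)^{n+1}\frac{\im(\xi(\psi_k)/\omega)}{\im(1/\omega)},\qquad F_k^2=-(2k)^{n+1}\re(d_k/\beta).
$$

In the real setting these functionals are real in both cases. We claim that there are constants $L$ and $N_0$, independent of $h$, such that for $k>N_0$
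$$
\bigl|F_k^1-a_k(h^{(n)})-\ell a_k^*(h^{(n)})\bigr|\le\frac Lk,\qquad
\bigl|F_k^2-b_k(h^{(n)})\bigr|\le\frac Lk. \eqno(27)
$$
The second inequality follows from (18) and (15). In Case A the first one follows from (19) and (15). In Case B we write
$$
\xi(\psi_k)=\xi(\psi(\zeta_k))+(\psi_k-\psi(\zeta_k))(1+O(k^{-2})).
$$
Since $\zeta_k$ is real and $q_h$ satisfies $R_n(\omega)$, we have $\im(\xi(\psi(\zeta_k))/\omega)=O(k^{-n-2})$. The first inequality now follows from (20) and (15).

For $N\ge N_0$ let $\mathcal Q_N$ be the set of sequences $(x_k,y_k)_{k>N}$ with $|x_k|\le L/k$ and $|y_k|\le L/k$. The entries are real in the real setting. This is a compact convex subset of $\ell_2\times\ell_2$, and convergence in it is coordinatewise convergence. With each of its points we associate the functions
$$
u_c(t)=\frac2\pi\sum_{k>N}x_k\cos2kt,\qquad u_s(t)=\frac2\pi\sum_{k>N}y_k\sin2kt,
$$
and the function $h$ given by
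$$
h^{(n)}=u_c+u_s-\ell\,(1-2t/\pi)u_s,\qquad h(0)=\dots=h^{(n-1)}(0)=0.
$$
Then $\|h\|_{W_2^n}\le CLN^{-1/2}$, with $C$ depending only on $n$ and $\ell$. Fix $N$ so large that this is at most $\delta$.

The functions $u_c$ and $(1-2t/\pi)u_s$ are even with respect to $\pi/2$, and $b_k$ and $a_k^*$ vanish on such functions. Hence
$$
b_k(h^{(n)})=y_k,\qquad a_k^*(h^{(n)})=a_k^*(u_s),\qquad a_k(h^{(n)})=x_k-\ell a_k^*(u_s).
$$
By (27), the continuous map $(x_k,y_k)\mapsto(x_k-F_k^1,\,y_k-F_k^2)$ sends $\mathcal Q_N$ into itself. Schauder's theorem gives a fixed point. For the corresponding potential $q_h$ we have $F_k^1=F_k^2=0$ for all $k>N$. We show that $q_h\in\M_*$.

In Case A we have $d_k=0$ and $\phi(\zeta_k)=\pi k$ for $k>N$. So Lemma 3 applies with $\chi_1=\phi$.

In Case B we have $\xi(\psi_k)=\omega t_k$ with real $t_k\to0$. The number $\kappa_k'=-\omega^2t_k^2/(2\beta)$ is real, and $\cos\psi_k=f(\kappa_k')$ by (9). From (8),
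$$
\frac{d_k}\beta=\frac{f(\kappa_k)-f(\kappa_k')}{\beta f(\kappa_k')}=(\kappa_k-\kappa_k')(1+o(1)).
$$
Here $\kappa_k-\kappa_k'$ is real and $\re(d_k/\beta)=0$. Therefore $d_k=0$ for all large $k$. The first part of Lemma 3 now gives a phase $\chi$ such that
$$
\chi(\zeta_k)+\xi^{-1}(\omega t_k)=\pi k. \eqno(28)
$$

Take imaginary parts in (28). For small real $t$, the function $\im\xi^{-1}(\omega t)$ is an odd convergent power series with linear coefficient $\im\omega\ne0$, so it has an odd analytic inverse. For large real $\mu$, the function $\im\chi(\mu)$ is an odd convergent power series in $1/\mu$. Hence $t_k=t(\zeta_k)$ for large $k$, where $t(\mu)$ is odd and holomorphic at infinity. Thus
$$
\chi_1(\mu)=\chi(\mu)+\xi^{-1}(\omega t(\mu))
$$
is a phase, and $\chi_1(\zeta_k)=\pi k$ by (28). The second part of Lemma 3 gives $q_h\in\M_*$.

Since $\|q_h-q_0\|_{W_2^n}<\varepsilon$, assertions 1) and 2) are proved. The last assertions of the theorem are the case $m=0$. $\square$

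\medskip
By the criterion of [8], Theorems 2--4 also describe the potentials for which the root functions of a problem of type III or IV form a Riesz basis. Together with [4] for type I and [8] for type II, Theorem 4 gives one rule for all conditions (3). The real potentials with an asymptotically multiple spectrum are dense in real $L_2$ if $\gamma^2$ is a real multiple of $2\alpha-1$, and they do not exist otherwise.

\bigskip
\centerline{\bf References}
\medskip

[1] M.A. Naimark, Linear Differential Operators (Moscow, 1969).

[2] P. Lang, J. Locker, Spectral theory of two-point differential operators determined by $-D^2$. II. Analysis of cases, J. Math. Anal. Appl. {\bf 146}, 148--191 (1990).

[3] A.S. Makin, Inverse problems of spectral analysis for the Sturm--Liouville operator with regular boundary conditions, arXiv:math/0602584 (2006); Parts I and II in Differ. Equ. {\bf 43}, 1364--1375 and 1668--1678 (2007). The numbering cited is that of the arXiv version.

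[4] V.A. Marchenko, I.V. Ostrovskii, A characterization of the spectrum of Hill's operator, Mat. Sb. {\bf 97}, 540--606 (1975).

[5] V.A. Tkachenko, Spectral analysis of non-selfadjoint Hill operator, Dokl. Akad. Nauk SSSR {\bf 322}, 248--252 (1992).

[6] P. Djakov, B. Mityagin, Instability zones of periodic 1-dimensional Schr\"odinger and Dirac operators, Russian Math. Surveys {\bf 61}, 663--766 (2006).

[7] J. P\"oschel, Hill's potentials in weighted Sobolev spaces and their spectral gaps, arXiv:0908.0491 (2009).

[8] A.S. Makin, On the basis property of systems of root functions of regular boundary value problems for the Sturm--Liouville operator, Differ. Equ. {\bf 42}, 1717--1728 (2006).

[9] A.S. Makin, A class of boundary value problems for the Sturm--Liouville operator, Differ. Equ. {\bf 35}, 1067--1076 (1999).

[10] C. Nur, O.A. Veliev, On the basis property of the root functions of some class of non-self-adjoint Sturm--Liouville operators, arXiv:1301.7043 (2013).

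[11] C. Nur, O.A. Veliev, On the basis property of the root functions of Sturm--Liouville operators with general regular boundary conditions, arXiv:1306.1505 (2013).

[12] A.S. Makin, On two-point boundary value problems for the Sturm--Liouville operator, arXiv:1512.06584 (2015).

[13] V.A. Marchenko, Sturm--Liouville Operators and Applications (Birkh\"auser, Basel, 1986).

[14] V.A. Tkachenko, Discriminants and generic spectra of nonselfadjoint Hill's operators, Adv. Sov. Math. {\bf 19}, 41--71 (1994).

\end{document}
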